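\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\cR}{\mathcal R}\newcommand{\cG}{\mathcal G}
\newcommand{\ux}{\underline x}\newcommand{\uy}{\underline y}
\newcommand{\uz}{\underline z}\newcommand{\ua}{\underline a}
\newcommand{\uw}{\underline w}\newcommand{\ub}{\underline b}
\newcommand{\dom}{\operatorname{dom}}\newcommand{\ind}{\operatorname{ind}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Verification of Data-Aware Processes with Arithmetic:\\ A Dichotomy for Numeric Datatypes}
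\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which arithmetic predicates a data-aware process may use without losing decidability of verification. A numeric datatype consists of the order, the numerals and finitely many predicates, semialgebraic over the reals or Presburger-definable over the integers. Guards combine these freely. We prove a dichotomy for all such datatypes. If the predicates reduce to order comparisons after a finite change of coordinates, then LTL-FO verification of simple artifact systems, over all finite databases with keys and acyclic foreign keys, is \textsc{Pspace}-complete. In every other case safety is undecidable, even without a database. Over the reals, the decidable datatypes are exactly the $\omega$-categorical ones, and the undecidability result holds in every o-minimal structure on the real line. It follows that the known sufficient condition for decidability, a locally finite theory with a model completion, is also necessary for numeric datatypes, up to a change of signature.
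\end{abstract}

\section{Introduction}

An artifact system queries a read-only database (DB), keeps data in a working memory, and takes decisions by comparing these data. Verification asks whether a property holds for every instance of the DB. Calvanese, Ghilardi, Gianola, Montali and Rivkin~\cite{CGGMR} showed that safety can be checked by backward reachability when the DB theory has a model completion. If the working memory consists of variables and the theory is locally finite, their procedure terminates. They named arithmetic, and properties beyond safety, as the next goals.

Arithmetic has been approached in two ways. One line of work allows rich arithmetic and limits the flow of values through the process, by feedback freedom~\cite{DDV}, by a task hierarchy~\cite{DLV}, or by bounded lookback~\cite{GMW}. The other leaves the process unrestricted and limits the predicates. Here decidability is known for a dense order~\cite{DHPV}, for the order of the integers~\cite{DD,ST}, for periodicity constraints~\cite{Demri}, and, as regards finite runs, for domains described by amalgamation classes~\cite{BST,BKL}. Undecidability is known when guards can state an exact counting step such as $y=x+1$~\cite{DD}. To our knowledge, no result locates the boundary between these two lists. For example, they do not say whether one may test $x^2+xy+y^2\le 1$, or $x^2+\frac12xy+y^2\le1$. We shall see that the first test is harmless and the second is not.

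The goal of this work is to complete the second line of research, for all semialgebraic predicates over $\R$ and all Presburger predicates over $\Z$, of any arity.

Our \emph{first contribution} is a structural condition, called \emph{tameness}, under which full LTL-FO verification is in \textsc{Pspace} in the presence of keys and acyclic foreign keys (Theorem~\ref{thm:dec}). The algorithm combines the amalgamation method of~\cite{BST,CGGMR} with a lasso criterion for finite DBs. It extends the results of~\cite{DHPV,ST} on the orders of $\R$ and $\Z$.

Our \emph{second contribution}, and the main one, is the converse: every datatype that is not tame has an undecidable safety problem (Theorem~\ref{thm:undec}). Two obstacles have to be overcome. First, guards are existential, so in general they cannot state that a point lies \emph{on} the boundary of a predicate. We show that the relevant boundaries can nevertheless be approached from both sides, and that this suffices for counting. Second, these boundaries may generate an infinite orbit although no single composition of them has one. We show that the orbit can then be pruned to arbitrarily large trees using a bounded number of parameters, and we count along these trees.

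Our \emph{third contribution} is a completeness statement for the method of~\cite{CGGMR}. Every decidable numeric datatype is captured by a locally finite theory with a model completion (Corollary~\ref{cor:mc}). Over the reals, safety is decidable exactly when backward search always terminates (Corollary~\ref{cor:omega}).

As in~\cite{CGGMR}, guards are closed under negation. Languages that use some predicates only positively, such as gap-order constraints~\cite{BP}, are therefore outside the classification.

\section{Preliminaries}

We write $\ux$ for a tuple. A structure $\cR$ on $(\R,<)$ is \emph{o-minimal} if every subset of $\R$ that is definable with parameters is a finite union of points and intervals. Examples are $(\R,<,+)$, $(\R,<,+,1)$ and $(\R,<,+,\times)$. We use the monotonicity theorem, cell decomposition and uniform finiteness~\cite{vdD}. Unless parameters are mentioned, ``definable'' means definable without them. We also use quantifier elimination for Presburger arithmetic and the undecidability of halting for two-counter machines~\cite{Minsky}.

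A universal theory in a finite signature is \emph{locally finite} if its finitely generated models are finite. Such a theory has a model completion iff it has the amalgamation property~\cite{Wheeler}.

\section{Numeric Datatypes and Database Schemas}

\begin{definition}
A \emph{real datatype} is a structure $\DD=(\R,\Gamma)$, where $\Gamma$ is a finite set of relations definable in an o-minimal structure $\cR$ on $(\R,<)$. Its \emph{numerals} are the definable elements of $\cR$, which are assumed to include $0$ and $1$. It is \emph{linear} if $\cR=(\R,<,+,1)$ and \emph{semialgebraic} if $\cR=(\R,<,+,\times)$; the numerals are then the rational and the real algebraic numbers, respectively. An \emph{integer datatype} is a structure $\DD=(\Z,\Gamma)$, where $\Gamma$ is a finite set of Presburger-definable relations; all integers are numerals. In both cases $\Gamma$ contains $<$ and $=$.
\end{definition}

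\head{Coordinates.}
We describe two ways of declaring finitely many numbers \emph{special}, and giving every other number a \emph{position} from a finite set and a \emph{rank} from a linear order.

A \emph{frame} on $\R$ is a pair $(C,\cG)$. Here $C$ is a finite set of definable elements, and the components of $\R\setminus C$ are called \emph{sectors}. The set $\cG$ is a finite set of definable homeomorphisms between sectors. It is closed under inverse and composition, and its only map from a sector to itself is the identity, which it contains. Choose one sector in each class of sectors related by $\cG$, and let $K$ be their union. The special numbers are those of $C$. The position of $\xi\notin C$ is its sector, and its rank $\xi^\circ$ is its unique image in $K$ under $\cG$. Frames of this kind occur in the description of $\omega$-categorical o-minimal structures by Pillay and Steinhorn~\cite{PS}.

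A \emph{block decomposition} of $\Z$ is given by integers $a\le b$ and $p,q\ge1$. The special numbers are those of $[a,b]$. The numbers of rank $j\in\N$ are
\[
 (b+pj,\;b+p(j+1)]\;\cup\;[a-q(j+1),\;a-qj),
\]
and the position of a number is its place among these $p+q$ integers.

Two tuples are \emph{similar} if they have the same special entries in the same places, their other entries have the same positions, and their ranks are ordered in the same way.

\begin{definition}
A datatype is \emph{tame} if, for some frame or block decomposition, every relation of $\Gamma$ is a union of similarity classes.
\end{definition}

The \emph{group} $G$ of a frame consists of the increasing homeomorphisms of $\R$ that fix $C$ and commute with $\cG$. It is the product of the groups of increasing homeomorphisms of the chosen sectors. Its orbits on tuples are the similarity classes.

\begin{example}
Over $\R$, the predicates $x+y>0$ and $xy>1$ together form a tame datatype: take $C=\{-1,0,1\}$ and the maps generated by $-x$ and $1/x$. Over $\Z$, congruences together with $x+y>0$ are tame. So is the predicate ``same day'', $\lfloor x/24\rfloor=\lfloor y/24\rfloor$. Two such predicates whose days begin at different hours are not tame together, because consecutive blocks would have to be separated by both.
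\hfill$\triangleleft$
\end{example}

\begin{example}\label{ex:ellipse}
Consider $x^2+cxy+y^2\le1$ with rational $c=-2\cos\alpha\in(-2,2)$. Its boundary consists of the points $(A\cos t,A\cos(t+\alpha))$, where $A=1/\sin\alpha$. If $\alpha=2\pi j/N$, then the points $A\cos(i\pi/N)$ and the maps $A\cos t\mapsto A\cos(\pm t+2\pi i/N)$ give a frame witnessing tameness. Otherwise, repeatedly passing to an endpoint of a fibre produces infinitely many points. All of them are fixed by any automorphism that fixes the first, so the datatype is not tame. By Niven's theorem on rational cosines, the tame cases are exactly $c\in\{-1,0,1\}$.
\hfill$\triangleleft$
\end{example}

\head{DB schemas.}
We use the functional schemas of~\cite{CGGMR}, with a numeric sort. A \emph{DB schema} $\langle\Sigma,T\rangle$ over $\DD$ has finitely many id sorts and one sort for $\DD$. The signature $\Sigma$ has finitely many constants, relation symbols, and unary functions whose source is an id sort. The functions represent attributes and foreign keys, and form an acyclic graph on the sorts. The theory $T$ is a finite set of universal sentences with a single variable, of an id sort; they may use $\Gamma$. A \emph{DB instance} is a model of $T$ that interprets the numeric sort as $\DD$, and in which the id sorts and the relations of $\Sigma$ are finite. Value sorts with equality only can be encoded in the numeric sort.

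\section{Artifact Systems with Arithmetic}

\begin{definition}
A \emph{simple artifact system} (SAS) over a DB schema consists of variables $\ux$, a quantifier-free initial formula $\iota(\ux)$ and an existential transition formula $\tau(\ux,\ux')$. These formulae may use $\Sigma$, $\Gamma$ and numerals. The SAS is \emph{pure} if it uses only $\Gamma$ and numerals.
\end{definition}

A \emph{run} in a DB instance is a sequence of assignments to $\ux$ that starts in $\iota$ and follows $\tau$. The \emph{safety problem} asks whether no run in any DB instance reaches a given quantifier-free formula. An \emph{LTL-FO property} has the form $\forall\uy\,\psi$, where $\psi$ is an LTL formula whose atoms are quantifier-free formulae in $\ux,\uy$. The \emph{LTL-FO problem} asks whether every infinite run in every DB instance satisfies it.

The datatype and the schema are fixed, and the SAS and the property are the input. Integer numerals are written in unary. Algebraic numerals are given by a polynomial and an isolating interval. A finite control can be stored in variables with values $0$ and $1$, and we use one freely.

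\section{The Dichotomy}

The full proofs of the two theorems are in the appendix.

\begin{theorem}\label{thm:dec}
Let $\DD$ be a tame linear, semialgebraic or integer datatype. For every DB schema over $\DD$, the safety problem and the LTL-FO problem are \textsc{Pspace}-complete.
\end{theorem}

\begin{proof}[Proof sketch]
Replacing numbers by positions and ranks gives a locally finite theory with amalgamation, so finite runs can be guessed step by step. An infinite run exists iff there is a finite run with a loop that can be repeated by a map fixing every number stored in the DB. This condition can be checked one stored number at a time.
\end{proof}

\begin{theorem}\label{thm:undec}
Let $\DD$ be a real or integer datatype that is not tame. There is a finite set of numerals such that safety is undecidable for pure SASs over $\DD$ that use only these numerals.
\end{theorem}

\begin{proof}[Proof sketch]
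Assume decidability. We build a frame by releasing the arguments of a predicate one at a time. When an argument $x$ moves, the finitely many points at which the predicate changes its behaviour in the earlier arguments trace curves in the plane. An existential formula can detect such a curve inside a box, by exhibiting many tuples that the predicate distinguishes. If these curves vary with the remaining arguments, two nearby curves give a counter. If they do not, they must generate finite orbits, or else a tour of a large tree gives a counter. So they can be added to the frame. Over $\Z$ this argument controls the behaviour at large distances, and a second argument treats bounded differences.
\end{proof}

Theorem~\ref{thm:undec} applies to every model that contains pure SASs, in particular to the relational artifact systems of~\cite{CGGMR}. For linear datatypes both theorems also hold over $\Q$. Finite runs exist over $\Q$ iff they exist over $\R$, and the proof of Theorem~\ref{thm:dec} works with rational ranks.

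\begin{corollary}\label{cor:omega}
For a linear or semialgebraic datatype $\DD$, the following are equivalent:
(i)~safety of pure SASs is decidable;
(ii)~$\DD$ is tame;
(iii)~the theory of $\DD$ is $\omega$-categorical;
(iv)~backward search, with quantifier elimination in $\cR$, terminates on every pure SAS.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:undec} gives (i)$\Rightarrow$(ii). A tame $\DD$ has finitely many orbits of $n$-tuples for each $n$, which gives (iii). Under (iii), only finitely many sets of states are definable from $\Gamma$ and the numerals of a given input, which gives (iv). Finally, (iv) implies (i) because the theory of $\cR$ is decidable.
\end{proof}

\begin{corollary}\label{cor:mc}
Let $\DD$ be linear, semialgebraic or integer. Safety of pure SASs is decidable iff, for every finite set of numerals, $\DD$ with these numerals has an expansion whose universal theory is finitely axiomatized, is locally finite and has a model completion.
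\end{corollary}

\begin{proof}
If safety is decidable then $\DD$ is tame, and the theory $T^+$ of Appendix~\ref{app:dec}, for the empty schema, provides the expansion. Conversely, the existence of a finite run depends only on the universal theory. So the backward search of~\cite{CGGMR} decides safety for each finite set of numerals. Then $\DD$ is tame by Theorem~\ref{thm:undec}, and Theorem~\ref{thm:dec} applies.
\end{proof}

\section{Conclusion}

We have classified the semialgebraic and the Presburger datatypes for simple artifact systems. There is nothing between \textsc{Pspace}-complete LTL-FO verification and undecidable safety, and the decidable side consists of orders in disguise. Any further decidability result for these predicates must therefore restrict the flow of values, or the use of negation, order or numerals.

We leave open the classification of predicates that are used only positively, and of datatypes that mix integers with reals. We also do not give a procedure that decides whether a given datatype is tame.

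\appendix

\section{Proof of Theorem~\ref{thm:dec}}\label{app:dec}

Hardness holds already for variables with values $0$ and $1$. For the upper bounds, we first make all numerals of the input and of $T$ special. Over $\R$ we add their $\cG$-images to $C$, and over $\Z$ we absorb the first blocks into $[a,b]$. The relations of $\Gamma$ remain unions of similarity classes. There are polynomially many special numbers and positions. They can be ordered in polynomial time, since each comparison is an arithmetic sentence with a bounded number of variables.

\head{Finite runs.}
Extend the signature by constants for the special numbers, predicates for the positions, and a relation comparing ranks. For each position, add the function that sends a number to the number of equal rank in that position, or to itself if there is none. Let $T^+$ consist of $T$ and universal axioms saying that:
\begin{itemize}
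\item the special numbers are distinct, and every other number has exactly one position;
\item ranks are linearly ordered, over $\R$ in accordance with the order of the chosen sectors;
\item position and rank determine a number, and the new functions behave as described;
\item each relation of $\Gamma$ is the appropriate union of similarity classes.
\end{itemize}
A model generated by $n$ elements has size polynomial in $n$ and the input. Every finite model embeds in a DB instance with the same id elements and the same tuples in the relations of $\Sigma$: map its ranks increasingly into the chosen sectors, or into $\N$.

Two finite models with a common substructure can be amalgamated. Take their union, add no tuple to the relations of $\Sigma$, and interleave the ranks without new ties. The result satisfies $T$, because each id element generates a substructure of one of the two models.

We can therefore guess a finite run one step at a time. A step is a finite model generated by $\ux$, $\ux'$ and the witnesses of $\tau$, and consecutive steps must agree on the substructure generated by the shared state. Amalgamating the steps yields a real run, and every real run yields such a sequence. This takes polynomial space.

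\head{Infinite runs.}
Keep the variables $\uy$ of the property constant, and run a B\"uchi automaton for $\neg\psi$ on the fly. Call a number \emph{stored} if it is the value of a constant or function of $\Sigma$, or occurs in a relation of $\Sigma$. A DB instance stores finitely many numbers. Call two states $s,s'$ a \emph{loop pair} if they have the same accepting automaton state, the same id values and similar numeric values, and moreover:
\begin{itemize}
\item over $\R$: the rank of each stored number compares in the same way with the ranks of corresponding variables in $s$ and $s'$;
\item over $\Z$: for each variable that changes, its rank in $s$ exceeds the ranks of all stored numbers and of all unchanged variables, and its rank in $s'$ exceeds all ranks in $s$.
\end{itemize}
We claim that some DB instance has an accepting run iff some DB instance has a finite run that visits $s$ and later $s'$, for a loop pair $s,s'$.

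Given an accepting run, over $\R$ the pigeonhole principle gives a loop pair. Over $\Z$, pass to a subsequence of accepting states that agree on the automaton state, the id values and the similarity class, and along which each numeric variable is constant or has rank tending to infinity. Take $s$ late and $s'$ much later.

Conversely, consider a map $g$ that fixes special and stored numbers, preserves positions and is strictly increasing on ranks. It is a self-embedding of the DB instance, so it maps steps to steps. If $g(s)=s'$, the images of the segment from $s$ to $s'$ under the powers of $g$ form an accepting run. Over $\R$ such a $g$ exists directly. Over $\Z$, first apply to the finite run a map of this kind that fixes $s$ and spreads out the higher ranks. We make the gaps between the changed ranks in $s'$ exceed all ranks in $s$, and then $g$ exists.

To search for a loop pair, guess $s$ and $s'$ at the start and keep them in extra variables. Check the condition on stored numbers inside each guessed step. This suffices, because every number stored in the amalgam is stored in one of the steps.\qed

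\section{Simulating Counters}

In the rest of the appendix we assume:
\begin{equation}\tag{$*$}
\text{for every finite set of numerals, safety of pure SASs over $\DD$ is decidable.}
\end{equation}
We shall deduce that $\DD$ is tame.

To treat both kinds of datatype together, we work in a structure $D$ with a monotone map $\pi:D\to\R$. In the real case $D=\R$ and $\pi$ is the identity. In the integer case $D=\R\times\Z$, with lexicographic order, componentwise addition and unit $(0,1)$. This is a $\Z$-group, hence an elementary extension of $\Z$, and $\Gamma$ is interpreted in it by the defining formulae. We put $\pi(\xi,a)=\xi$, and we take $\cR=(\R,<,+)$, whose only definable element is $0$.

We call $\pi x$ the \emph{level} of $x$ and $a$ its \emph{offset}; in the real case all offsets are $0$. A \emph{constant} is a definable element of $\cR$. We write $x\ll y$ for $\pi x<\pi y$. From now on, an \emph{existential} formula is built with $\wedge,\vee,\exists$ from $\Gamma$-literals, possibly containing numerals, and atoms $x\ll y$.

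In the integer case, let $\phi^\gamma$ be obtained from $\phi$ by replacing $x\ll y$ with $y-x\ge\gamma$. For a fixed positive integer $\gamma$ this can be written in a pure SAS, using a chain of intermediate elements. In $D$, the formula $\phi$ implies $\phi^\gamma$.

\begin{lemma}\label{lem:transfer}
In the integer case, let $\phi$ be existential and $\chi$ a Presburger formula. If $\phi\wedge\chi$ is unsatisfiable in $D$, then $\phi^\gamma\wedge\chi$ is unsatisfiable in $\Z$ for all large $\gamma$.
\end{lemma}
\begin{proof}
Otherwise it is satisfiable for all positive $\gamma\in\Z$, and so by elementarity for some $\gamma\in D$ of positive level. For that $\gamma$, the formula $\phi^\gamma$ implies $\phi$.
\end{proof}

\subsection{Monotone counters}

A pair of existential formulae $L(\uz,x,y)$, $U(\uz,x,y)$ is \emph{separated} if in $D$
\[
 L(\uz,x,y)\wedge U(\uz,x',y')\wedge x\le x'\ \Longrightarrow\ y<y'.
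\]
Let $g$ be a continuous, strictly increasing map on an open interval. The pair \emph{follows} $g$ at $\uz$ if, whenever $\pi x\in\dom g$, the formula $L$ holds for all $y$ with level slightly below $g(\pi x)$, and $U$ for all $y$ with level slightly above it. A \emph{scale} is a separated pair that, for every $N$, follows at some $\uz$ a map with an orbit $a_0<a_1<\dots<a_N$.

\begin{lemma}\label{lem:scale}
There is no scale.
\end{lemma}
\begin{proof}
Represent the counters of a two-counter machine as $n_1-n_0$ and $n_2-n_0$, where $n_0,n_1,n_2$ only increase. The tests needed are $n_0<n_i$ and $n_i<n_0+1$.

The SAS guesses $\uz$ and $x_0$. A \emph{lower sequence} starts at $x_0$, and its consecutive terms satisfy $L$. An \emph{upper sequence} starts at $x_0$, is increasing, and its consecutive terms satisfy $U$. A number $n$ is represented by the terms $l_n$ and $u_n$ of one sequence of each kind. By separation and induction, $l_m\le u_m$ for any lower and any upper sequence. Hence $l_m\le u_n$ whenever $m\le n$. So the guard $u_n<l_m$ proves $n<m$. To test $n_i<n_0+1$, use a temporary extension of the lower sequence of $n_0$. Every run is thus a correct simulation.

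If the machine halts, take $N$ larger than its running time, and take $\pi x_0=a_0$. By continuity the $n$-th terms of all sequences can be kept close to $a_n$, so all true tests pass.

In the integer case use $L^\gamma,U^\gamma$, which are separated in $\Z$ for large $\gamma$ by Lemma~\ref{lem:transfer}. A finite run in $D$ gives one in $\Z$ by elementarity. In both cases we have contradicted~$(*)$.
\end{proof}

\subsection{Counting along trees}

A definable homeomorphism $f$ between open intervals of $\R$ is \emph{certified} if the conditions
\[
 \pi x\in\dom f\ \wedge\ \pi y<f(\pi x)\qquad\text{and}\qquad \pi x\in\dom f\ \wedge\ \pi y>f(\pi x)
\]
are existential. Certified maps are closed under restriction to definable open intervals and under inverse. They are also closed under composition, by guessing a point just below or just above the intermediate value.

Fix a finite set $F$ of certified maps. A \emph{word} is a composition of members of $F$ and their inverses; its domain is an interval. By Lemma~\ref{lem:scale}, no increasing word $g$ has an infinite orbit $\xi,g(\xi),g^2(\xi),\dots$, since the formulae certifying $g$ or $g^{-1}$ would be a scale. Consequently:
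\begin{equation}\label{eq:hol}
\begin{gathered}
\text{an increasing word that has a fixed point is the identity, and an increasing}\\
\text{word that maps an interval onto itself is the identity on that interval.}
\end{gathered}
\end{equation}
For the first claim, note that otherwise $g$ or $g^{-1}$ would move some point towards the fixed point forever.

Double the line to $\R\times\{+,-\}$. Each $f\in F$ gives two maps, one on each sheet, which change the sheet iff $f$ is decreasing. Call these maps $f_1,\dots,f_m$. A word that returns to its starting sheet is increasing. A \emph{trimming} is a tuple $Q$ of compact, possibly empty, intervals $Q_i\subseteq\dom f_i$. Its graph has an edge $(i,v)$ joining $v$ and $f_i(v)$ for every $v\in Q_i$. The next lemma is close in spirit to Gaboriau's construction of independent generators for systems of isometries~\cite{Gab}.

\begin{lemma}\label{lem:tree}
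If some point has an infinite orbit under the words, then for every $N\ge2$ the graph of some trimming has a component that is a finite tree with at least $N$ vertices.
\end{lemma}
\begin{proof}
The graph of some trimming $Q^0$ has an $N$-vertex subtree. The \emph{hull} of a subtree is the least trimming containing its edges. The \emph{weight} of a trimming is the number of its nonempty intervals plus their total length.

Among the $N$-vertex subtrees for $Q^0$, one has a hull of least weight. Indeed, there are finitely many labelled shapes. For each shape, the positions of the root that keep all edges in $Q^0$ form a compact interval. By~\eqref{eq:hol}, two vertices that coincide for one position coincide for all, so distinctness of vertices is a closed condition. The weight is continuous in the position.

Let $Q$ be this hull, and let $O$ be the component of the subtree in the graph of $Q$. Call an edge $(i,v)$ \emph{extreme} if $v$ is an endpoint of $Q_i$. By minimality, every $N$-vertex subtree for $Q$ contains every extreme edge. In particular all extreme edges lie in $O$.

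Suppose that the graph of $Q$ has a cycle, possibly a loop or a double edge. By~\eqref{eq:hol}, the word read along it is the identity. So we can slide the cycle until one of its edges $e$ is extreme. By~\eqref{eq:hol} again, its vertices remain distinct. Then $O-e$ is connected and has an $N$-vertex subtree avoiding $e$, a contradiction. Thus $O$ is a tree. It is finite, because deleting an extreme edge leaves two components with fewer than $N$ vertices each.
\end{proof}

\begin{lemma}\label{lem:walk}
In the real case, every point has a finite orbit under the words.
\end{lemma}
\begin{proof}
Suppose not. We simulate a two-counter machine. The SAS guesses open, possibly empty, intervals $Q_i$ with compact closure in $\dom f_i$. Put $g_i=f_i|_{Q_i}$ and $g_{i+m}=g_i^{-1}$, with subscripts modulo $2m$. On pairs $(v,j)$, where $v$ is a point of the doubled line, define
\[
 \varphi(v,j)=\begin{cases}(g_j(v),\,j+m+1)&\text{if }v\in\dom g_j,\\ (v,\,j+1)&\text{otherwise.}\end{cases}
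\]
This is an involution followed by the shift of $j$, so it is a bijection for every guess. If a component $O$ is a finite tree, then $\varphi$ is a single cycle on the pairs with $v\in O$, since each edge merges two cycles. This is the usual tour around a tree.

The SAS also guesses a pair $s_0$ and an open interval $Z$ around its real coordinate. A counter with value $n$ is represented by the \emph{finite part} of $\varphi^n(s_0)$, that is, its sheet and subscript, and by an open interval $J$ containing its real coordinate. To increment, the SAS either certifies $\overline J\subseteq\dom g_j$ and guesses an open interval containing $g_j(\overline J)$, or certifies that $\overline J$ misses the closure of $\dom g_j$ and keeps $J$. It updates the finite part accordingly. Decrementing uses $\varphi^{-1}$ in the same way. All these conditions are existential, and they maintain the representation.

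The \emph{zero test} requires that the finite part be that of $s_0$ and that $J\subseteq Z$. The \emph{nonzero test} requires that the finite part differ from that of $s_0$ or that $J\cap Z=\emptyset$. We perform a nonzero test after every increment and before every decrement. A nonzero test cannot pass at $n=0$. Every value $n>0$ was first reached by an increment. Hence $\varphi^n(s_0)$ has a different finite part or lies outside $Z$, and the zero test cannot pass at $n$. So every run is a correct simulation.

If the machine halts, take $N$ larger than all its counter values and apply Lemma~\ref{lem:tree}. Enlarge the trimming slightly to open intervals. As $O$ is finite, we can do so without adding an edge at $O$ and with no vertex of $O$ on the boundary of a domain. Start in $O$. Choose $Z$ so small that its closure contains no other real coordinate of a vertex of $O$. By continuity, the intervals $J$ can be kept small enough for all steps and true tests to pass. This contradicts~$(*)$.
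\end{proof}

A frame is \emph{certified} if its maps are.

\begin{lemma}\label{lem:frame}
For every certified frame with group $G$ and every finite set $F$ of certified maps, there is a certified frame whose group is contained in $G$ and commutes with $F$.
\end{lemma}
\begin{proof}
Add the maps of the given frame to $F$. Let $C$ be the union of the orbits of the finite endpoints of their domains and ranges. It is a set of constants. It is finite by Lemma~\ref{lem:walk} in the real case, and because $C\subseteq\{0\}$ in the integer case. Words map sectors onto sectors. By~\eqref{eq:hol} they induce at most two maps between any two sectors, one increasing and one decreasing. Add to $C$ the fixed point of each decreasing self-map of a sector. The restrictions of words to the new sectors, together with the identities, form the required frame.
\end{proof}

\section{Constructing a Frame}

\subsection{Curves in the plane}

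A \emph{box} is a product of two bounded open intervals. It is passed to a formula as four elements of $D$ whose levels are its endpoints. A family $X_{\uz}\subseteq\R^2$, with $\uz\in D^n$, is \emph{definable} if the offsets of $\uz$ fall into finitely many classes, on each of which $X_{\uz}$ is a definable family in $\pi\uz$.

A family is \emph{visible} if ``$B$ meets $X_{\uz}$'' is an existential condition on $\uz$ and the box $B$. For a visible family, one can say existentially that there are points of $X_{\uz}$ satisfying given strict inequalities among their coordinates, constants and levels of other variables. It suffices to replace the points by small boxes.

\begin{lemma}\label{lem:curves}
Let $X_{\uz}$ be a definable family with finite vertical fibres. Suppose that an existential formula $\beta$ satisfies, for all boxes $B$,
\[
 X_{\uz}\cap B\text{ has infinitely many ordinates}\ \Longrightarrow\ \beta(\uz,B)\ \Longrightarrow\ X_{\uz}\cap B\ne\emptyset.
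\]
Then there is a finite set $F$ of certified maps such that, for every $\uz$, the points of $X_{\uz}$ outside the graphs of $F$ have finitely many ordinates.
\end{lemma}
\begin{proof}
For some fixed $b$, each $X_{\uz}$ is a union of fewer than $b$ cells, each a point or a horizontal, increasing or decreasing arc. We cover the increasing arcs up to finitely many points. The decreasing arcs are treated in the same way, with the vertical axis reversed.

Let $Y_{\uz}$ be the set of points near which $X_{\uz}$ is an increasing arc. This family is visible. Indeed, a box meets $Y_{\uz}$ iff it contains $b$ boxes satisfying $\beta$, each strictly above and to the right of the previous one. For the ``if'' direction, two of these boxes meet the same cell, which must be an increasing arc.

For a finite set $F$ of certified maps, let $Y^F_{\uz}$ consist of the points of $Y_{\uz}$ that lie on no graph of $F$ and whose abscissa is not an endpoint of a domain of $F$. This family is visible too, because one can certify that a small box avoids these graphs and vertical lines. An \emph{antichain} is a sequence of points with strictly increasing abscissae and strictly decreasing ordinates. Let $m(F)<b$ be the greatest length of an antichain in any $Y^F_{\uz}$. Choose $F$ with $m=m(F)$ least. If $m=0$ we are done, so suppose $m>0$.

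Let $W_{\uz}$ be the set of first points of antichains of length $m$ in $Y^F_{\uz}$. This family is visible and definable, and $W_{\uz}$ is open in $Y_{\uz}$. No two points of $W_{\uz}$ form an antichain, since the first could be prefixed to the antichain of the second. Put $W=\bigcup_{\uz}W_{\uz}$, which is a definable set.

\emph{Case 1: $W$ has nonempty interior.} Let $L(\uz,x,y)$ say that a point of $W_{\uz}$ lies strictly above and to the left of $(\pi x,\pi y)$. Let $U(\uz,x,y)$ say that one lies strictly below and to the right. This pair is separated, and at $\uz$ it follows every arc of $W_{\uz}$. Define
\begin{align*}
 L'(\uz,\uz',x,x')&:=\exists y\,(L(\uz,x,y)\wedge U(\uz',x',y)),\\
 U'(\uz,\uz',x,x')&:=\exists y\,(U(\uz,x,y)\wedge L(\uz',x',y)).
\end{align*}
Applying separation at $\uz$ and then at $\uz'$ shows that $(L',U')$ is separated. It follows $h'^{-1}\circ h$ for all arcs $h$ of $W_{\uz}$ and $h'$ of $W_{\uz'}$.

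Take a vertical segment in $W$, with abscissa $\xi$. Each of its points lies on an arc of some $W_{\uz}$. Uncountably many of these arcs, with distinct values at $\xi$, are defined on a common compact neighbourhood of $\xi$. The space of continuous functions on it is separable, so one arc $h$ is a uniform limit of others $h_i$. The maps $h^{-1}\circ h_i$ are increasing, move $\xi$, and converge to the identity uniformly near $\xi$. So they have arbitrarily long strictly monotone orbits. The pair $(L',U')$ follows both these maps and their inverses. It is therefore a scale, contradicting Lemma~\ref{lem:scale}.

\emph{Case 2: $W$ has empty interior.} Finitely many constants cut $\R$ into open intervals $I$, over each of which $W$ consists of continuous branches $f_1<\dots<f_t$. Every point of $W$ lies on an increasing arc inside $W$. So the branches are increasing, and the abscissa of any other point of $W$ is an endpoint of the domain of a branch.

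For $\xi\in I$, we have $\eta>f_r(\xi)$ iff $W$ has an antichain of length $r$ over $I$, lying strictly below and to the right of $(\xi,\eta)$. Indeed, the points of such an antichain lie on distinct branches, all of which are below $\eta$ at $\xi$. Conversely, choose points on $f_r,\dots,f_1$ with increasing abscissae close to $\xi$. There is a symmetric description of $\eta<f_r(\xi)$. As $W$ is visible, all branches are certified. Adding them to $F$ removes the first point of every antichain of length $m$. This contradicts the choice of $F$.
\end{proof}

\subsection{Supports}

Fix a certified frame with group $G$. For a finite $E\subseteq K$, let $G_E$ be its pointwise stabilizer. It has finitely many orbits on $\R^d$, which are uniformly definable with parameters $E$. We say that $E$ \emph{supports} $S\subseteq\R^d$ if $S$ is $G_E$-invariant.

If $E$ and $E'$ support $S$, so does $E\cap E'$, as in~\cite{BKL}. Indeed, two tuples in one $G_{E\cap E'}$-orbit can be joined by moving one rank at a time. The path splits into small moves, each of which avoids $E$ or avoids $E'$, and so stays in an orbit of $G_E$ or of $G_{E'}$. Hence a finitely supported set has a least support. Its elements are the \emph{singular points} of $S$.

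For $J$ an open interval in a chosen sector, let $\hat J$ be the set of reals with rank in $J$. Let $G[J]$ consist of the elements of $G$ that are the identity outside $\hat J$. For finitely supported $S$:
\begin{equation}\label{eq:sing}
 S\text{ is $G[J]$-invariant}\iff J\text{ contains no singular point of }S.
\end{equation}
The direction from right to left is immediate. For the other direction, $G[J]$ preserves the least support, and no nonempty finite subset of $J$ is invariant.

Let $R\in\Gamma$ have arity $k$. For a tuple $\ua$ of offsets, the \emph{shadow} $R_{\ua}\subseteq\R^k$ is the set of tuples of levels that satisfy $R$ when given these offsets. There are finitely many shadows, and they are definable. In the integer case this holds because $R$ is a Boolean combination of congruences and inequalities $\ell(\ux)\le c$. A congruence depends only on the offsets. An inequality holds iff $\ell(\pi\ux)<0$, or $\ell(\pi\ux)=0$ and $\ell(\ua)\le c$. We let $G$ act on $D$ by changing levels and keeping offsets.

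Say that $R$ is \emph{$d$-supported} if the sets $R_{\ua}(\ub,\cdot)\subseteq\R^d$, for all $\ua$ and all $\ub\in\R^{k-d}$, have supports of bounded size.

\head{Indices in the integer case.}
Here our frames have $C=\{0\}$. Such a frame is \emph{linked} if it contains a map $\xi\mapsto-\lambda\xi$ from the positive to the negative sector; then $\lambda$ is rational and we choose the positive sector. Let $P$ be a common modulus for the congruences defining $\Gamma$. Choose positive multiples $p,q$ of $P$, with $q=\lambda p$ if the frame is linked. Write $x\ge0$ as $pn+i$ with $0\le i<p$, and $x<0$ as $-qn-j$ with $1\le j\le q$. Call $n$ the \emph{index} $\ind x$, and call $i$ or $-j$ the \emph{tag}. Two elements are \emph{comparable} if they have the same sign or the frame is linked.

Two tuples are \emph{$c$-equivalent over} a finite $E\subseteq D$ if they have the same tags and agree, up to $c$, on the following quantities: the indices of their entries, and the differences of indices between comparable elements taken from the tuple and $E$. To agree up to $c$ means to be equal, or both greater than $c$, or both less than $-c$. This is a Presburger condition, with $c$ as a variable. We omit $E$ when it is empty.

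\begin{lemma}\label{lem:memory}
In the integer case, let $R$ be $d$-supported. There is $c\in\N$ such that every set $R(\uz,\cdot)\subseteq D^d$ is closed under $c$-equivalence over some finite set $E$. If the shadows of $R$ are $G$-invariant, there is $c\in\N$ such that $R$ is closed under $c$-equivalence.
\end{lemma}
\begin{proof}
Let $E$ contain one element at the level of each singular point of the shadows of $R(\uz,\cdot)$. Its size is bounded. For the second claim, take $d=k$ and $E=\emptyset$. By elementarity it suffices to prove the claims for a $c\in D$ of positive level.

Let $\uy,\uy'$ be $c$-equivalent over $E$. Applying an element of $G_{\pi E}$, we may assume that they have the same levels. Then entries of level $0$, or with rank in $\pi E$, agree. For each other rank, the indices of all entries of that rank differ by one common integer $t_0$. We treat one such rank at a time.

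Let $\uy(t)$ be obtained by adding $t\in D$ to the indices of these entries. This does not affect congruences, so $\{t: R(\uz,\uy(t))\}$ is a finite union of intervals. Take a small $\varepsilon>0$ that is not the level of an endpoint. Then $R$ has the same value at $t=(\varepsilon,0)$ and $t=(\varepsilon,t_0)$. By $G_{\pi E}$-invariance, these are its values at $t=0$ and $t=t_0$.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{prop:main}
There is a certified frame whose group preserves all shadows of all relations of $\Gamma$.
\end{proposition}
\begin{proof}
Start from the frame with $C=\{0\}$ and identity maps only. Invariance survives when the group shrinks, so we can treat the relations one after another. Every $R$ is $0$-supported. Assume that $R(\uz,x,\uy)$ is $d$-supported, where $|\uy|=d$. We refine the frame so that $R$ becomes $(d+1)$-supported.

Let $X_{\uz}$ be the set of pairs $(\xi,e)$ such that $e$ is a singular point of $R_{\ua}(\pi\uz,\xi,\cdot)$ for some $\ua$ extending the offsets of $\uz$. Its vertical fibres are finite. The family is definable, because the singular points are those that belong to every support of the given bounded size.

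Fix $\uz$ and a box $I\times J$ with $J$ inside a chosen sector. For $A\subseteq\{1,\dots,d\}$, consider the following Boolean matrix. A \emph{column} is an assignment to the variables $y_i$, $i\in A$, with levels in $\hat J$. A \emph{row} is an assignment $(x,\uw)$ to $x$ and the other variables of $\uy$, with $\pi x\in I$ and the levels of $\uw$ outside $\hat J$. The entry is the truth value of $R$.

\emph{Claim 1. There is $M$, independent of $\uz,I,J,A$, such that if $I\times J$ misses $X_{\uz}$, the matrix has at most $M$ distinct columns.}

By~\eqref{eq:sing}, $G[J]$ preserves $R(\uz,x,\cdot)$ for $\pi x\in I$, and it fixes $\uw$. In the real case, similar columns are related by $G[J]$, so they have the same entries. In the integer case, take $c$ from Lemma~\ref{lem:memory}. Consider two $c$-equivalent columns and a row $(x,\uw)$, and let $E$ be the set given by the lemma for $(\uz,x)$. Use $G[J]$ to move the ranks of both columns into a subinterval of $J$ that contains no rank of a level of $E$. Together with $\uw$, they are now $c$-equivalent over $E$, so the two entries agree. In both cases the number of classes of columns is bounded.

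\emph{Claim 2. If $X_{\uz}\cap(I\times J)$ has infinitely many ordinates, then for some $A$ the matrix has infinitely many distinct columns.}

Otherwise each matrix has finitely many distinct rows as well. Choose representative rows $(x,\uw)$ for all $A$. Let $E$ be the finite union of the fibres of $X_{\uz}$ over their levels $\pi x$. If $J'\subseteq J\setminus E$ is an open interval, then $G[J']$ preserves each representative row, viewed as a set of columns. So it preserves every row. Every tuple $\uy$ splits into a column and a tuple $\uw$ for some $A$. Hence $G[J']$ preserves $R(\uz,x,\cdot)$ whenever $\pi x\in I$. By~\eqref{eq:sing}, all ordinates of $X_{\uz}\cap(I\times J)$ lie in $E$. This proves the claim.

For an arbitrary box, let $\beta(\uz,I\times J)$ say the following. There is an open interval $J'$, with closure inside $J$ and inside a chosen sector, and for some $A$ there are $M+1$ columns for $I\times J'$, any two of which are distinguished by a row whose $\uw$-levels avoid the closure of $\hat{J'}$. This is existential, because the frame is certified and only strict inequalities between levels are used. By Claim~1, $\beta$ implies that the box meets $X_{\uz}$. By Claim~2, $\beta$ holds if the intersection has infinitely many ordinates: choose $M+1$ distinct columns, and then shrink the interval slightly.

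Apply Lemma~\ref{lem:curves} to obtain $F$, and Lemma~\ref{lem:frame} to obtain a certified frame whose group $G'\subseteq G$ commutes with $F$. Consider $S=R_{\ua}(\pi\uz,\cdot,\cdot)\subseteq\R\times\R^d$. The points of $X_{\uz}$ outside the graphs of $F$ have boundedly many ordinates, by uniform finiteness. Let $H\subseteq G'$ fix these ordinates. An element of $H$ that fixes $\xi$ also fixes each $f(\xi)$, $f\in F$. So it fixes all singular points of the fibre $S_\xi$, and preserves $S_\xi$.

It follows that for each $H$-orbit $O\subseteq\R^{d+1}$,
\[
 S\cap O=\{(\xi,\underline\eta)\in O:\ \xi\in P_O\},
\]
where $P_O$ is the projection of $S\cap O$ to the first coordinate. There are boundedly many orbits, and by o-minimality the sets $P_O$ have boundedly many boundary points. The elements of $H$ that fix these points preserve $S$. Thus $R$ is $(d+1)$-supported.

When $d=k$, every shadow has a least support. This is a finite definable set, so it consists of constants. Adding their images under the maps of the frame to $C$ finishes the proof.
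\end{proof}

In the real case each relation is its own shadow. So Proposition~\ref{prop:main} says that $\DD$ is tame, which proves Theorem~\ref{thm:undec} for real datatypes.

\section{Proof of Theorem~\ref{thm:undec} for Integer Datatypes}

We still assume~$(*)$, and take the frame of Proposition~\ref{prop:main}. By Lemma~\ref{lem:memory}, all relations of $\Gamma$ are closed under $c$-equivalence for some $c\in\N$. It remains to find a place where the integers can be cut into blocks.

If the frame is linked, an existential formula $\theta_0(x,y)$ says that $x,y$ have nonzero levels and $(\pi x)^\circ<(\pi y)^\circ$. Put $\theta=\theta_0^\gamma$. For large $\gamma$, and after increasing $c$, we have in $\Z$
\begin{equation}\label{eq:theta}
 c<\ind x\ \wedge\ \ind x+c<\ind y\quad\Longrightarrow\quad\theta(x,y)\quad\Longrightarrow\quad\ind x<\ind y.
\end{equation}
The second implication comes from Lemma~\ref{lem:transfer}. The first holds in $D$ for $c$ of positive level, and hence for some integer $c$. Moreover, $\theta$ is definable from the tags and the order of the indices. By quantifier elimination for $(\N,<,+1,0)$, we may increase $c$ so that $\theta$ too is closed under $c$-equivalence. If the frame is not linked, let $\theta$ be false.

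From now on we work in $\Z$. Let $k\ge2$ bound the arities, and put
\[
 r=2(p+q),\qquad \eta=2r(c+1),\qquad c_1=c+\eta+1,\qquad s=k(c_1+1).
\]
An integer is \emph{small} if its index is at most $s$, and \emph{large} if its index exceeds $s+c$. A \emph{copy} of a finite set $A$ of large integers is a map from $A$ to the large integers which, extended by the identity on the small ones, preserves all $\Gamma$-literals and all true instances of $\theta$. Being a copy is an existential condition. Copies preserve signs and order, and can be composed. Adding $1$ to the indices of all values of a copy gives another copy.

\begin{lemma}\label{lem:spread}
For every finite set $A$ of large integers and every $N$, some copy of $A$ sends all same-sign pairs at distance at least $r$ to pairs at distance at least $N$.
\end{lemma}
\begin{proof}
Enlarge $A$ so that its positive and negative parts are intervals. Then no copy decreases a distance between elements of the same sign. It therefore suffices to spread one pair, and to repeat the argument on the image. We treat a positive pair; the negative case is symmetric. The pair encloses two consecutive multiples $x$ and $x+p$ of $p$.

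Let the existential formula $\phi(u,v)$ say that some copy sends $(x,x+p)$ to $(u,v)$. Suppose that $v-u$ is bounded on $\phi$. For $t\ge x$ put
\[
 f(t)=\max\{v:\ \phi(u,v)\text{ for some }u\le t\}.
\]
This function is monotone and Presburger-definable. Since $\phi(x+pj,x+pj+p)$ holds for all $j\ge0$, the difference $f(t)-t$ is positive. It is also bounded, and hence eventually periodic. So there are $t_0$, $n\ge1$ and $\Delta>0$ with $f^n(t)=t+\Delta$ for all $t\in t_0+\Delta\N$.

The condition $t+\Delta\le t'\le f^n(t)$ is existential, and for such $t$ it says $t'=t+\Delta$. Three variables that start at the numeral $t_0$ now simulate a two-counter machine exactly, with the encoding of Lemma~\ref{lem:scale}. This contradicts~$(*)$.
\end{proof}

\head{Ordered clusters.}
Let $A$ consist of all large integers of index at most $L$, where $L$ will be taken large. By Lemma~\ref{lem:spread}, take a copy $e$ that sends same-sign pairs at distance at least $r$ to pairs whose indices differ by more than $2rc$. Join $x,y\in A$ if $e(x),e(y)$ are comparable and their indices differ by at most $c$. Call the connected components \emph{clusters}. A cluster has at most $2r$ elements. Otherwise it would have a connected subset with $2r+1$ elements, and two of these would have the same sign and be at distance at least $r$.

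\emph{Colour} $x$ by the tag of $e(x)$, together with the index of $e(x)$ minus the least index in the image of its cluster. The number of colours does not depend on $L$. Order the clusters linearly, so that comparable clusters are ordered by the indices of their images. If the frame is not linked, interleave the two signs according to the least index in the cluster itself. We obtain a total preorder $\preceq$ on $A$, monotone in $|x|$ on each side of $0$, with two properties.
\begin{enumerate}
\item[(a)] For a tuple of small integers and elements of $A$, the truth of a $\Gamma$-atom depends only on the small entries and on the colours and the $\preceq$-order of the others.
\item[(b)] If $\ind x+\eta<\ind y$, then $x\prec y$.
\end{enumerate}
Property (a) holds because these data determine the $c$-equivalence class of the image. For (b) in the linked case, interpolate to get $2r+1$ elements from $x$ to $y$ whose consecutive indices differ by more than $c$. By~\eqref{eq:theta}, their images have increasing indices, and they cannot all lie in one cluster. In the unlinked case, (b) holds because each cluster has diameter less than $r$.

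\head{A cut that can be stretched.}
The \emph{window} at $n$ is the set of integers whose index is within $s+1$ of $n$. For $L$ large, the pigeonhole principle gives $n\ge3s$ and $n'\ge n+4s$ whose windows lie in $A$ and carry the same colours and the same preorder, up to the shift of indices. Put
\[
 B=\{x:\ind x<n-\eta\}\cup\{x\in A: x\preceq pn\}.
\]
This is an interval $[a,b]$. By (b), its part in $A$ is an initial segment of $\preceq$, and its elements have index at most $n+\eta$.

Let $\sigma_t$ add $t$ to the index of every integer outside $B$. Let $R\in\Gamma$, and let $\uy$ be a tuple whose entries are small or have index within $s$ of $n$. The map $\sigma_{n'-n}$ preserves the colours and the $\preceq$-order of $\uy$, and also those of $\sigma_1\uy$. Furthermore, $\sigma_{n'-n}\uy$ and $\sigma_{n'-n+1}\uy$ are $c$-equivalent. With (a), this gives
\begin{equation}\label{eq:stretch}
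 R(\uy)\iff R(\sigma_{n'-n}\uy)\iff R(\sigma_{n'-n+1}\uy)\iff R(\sigma_1\uy).
\end{equation}

For $j\ge0$, let the \emph{stretching} $\rho_j$ add $1$ to the index of every integer outside $[a-qj,\,b+pj]$. We claim that $R(\uy)\Leftrightarrow R(\rho_j\uy)$ for every tuple $\uy$.

List $0$, $n+j$ and the indices of $\uy$ in increasing order. There are at most $k+1$ gaps, so some gap below $n+j$ exceeds $c_1$. Shrink every other gap that exceeds $c_1$ to $c_1+1$, and resize the chosen gap so that $n+j$ moves to $n$. It still exceeds $c_1$. Keeping the tags, we get a tuple $\uy'$ to which~\eqref{eq:stretch} applies. Since $c_1>\eta$, an entry of $\uy'$ lies in $B$ iff the corresponding entry of $\uy$ lies in $[a-qj,\,b+pj]$. Since $c_1>c$, the tuple $\uy'$ is $c$-equivalent to $\uy$, and $\sigma_1\uy'$ is $c$-equivalent to $\rho_j\uy$. The claim follows.

Finally, consider the block decomposition given by $a,b,p,q$. The map $\rho_j$ preserves special numbers and positions, and adds $1$ to all ranks that are at least $j$. Any two similar tuples are obtained by stretchings from a single tuple, whose ranks form an initial segment of $\N$. Hence every relation of $\Gamma$ is a union of similarity classes, and $\DD$ is tame.\qed

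\end{document}
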